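\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hD}{\hat{\mathcal D}}
\newcommand{\dsl}{\partial\!\!\!/}
\newcommand{\s}{\mathsf{s}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bchi}{\boldsymbol{\chi}}
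\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A quantum energy inequality for holographic field theories\\ in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a state-independent quantum energy inequality for strongly coupled conformal field theories in 3+1 dimensions, in the regime where their states are described by classical gravity. Consider a five-dimensional asymptotically anti-de Sitter spin spacetime that obeys the dominant energy condition and admits complete maximal slicings. We show that its boundary energy density, averaged over a bounded region of space and time, is bounded below by a constant depending only on the averaging function. No symmetry, smallness or bound on the energy is assumed. For a region of size $\ell$, the bound is a multiple of $-c/\ell^4$, where $c$ is the central charge. This establishes the spacetime averaged weak energy condition of Farnsworth, Luty and Prilepina for this class of states. The proof combines Witten spinors with compactly supported boundary data and a comparison of the maximal slicings of finitely many inertial observers.
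\end{abstract}

\section{Introduction}\label{sec:intro}

In quantum field theory, the expected energy density at a point has no lower bound \cite{EGJ}. Quantum energy inequalities (QEIs) limit how far this effect can extend. In their strongest, \emph{state-independent} form, they assert that for a given weight $f\ge0$ there is a constant $C_f$ with
\begin{equation}\label{eq:qei0}
 \int d^4X\, f(X)\,\langle T_{00}(X)\rangle\ \ge\ -C_f
\end{equation}
in all states. Bounds of this kind take the place of the classical energy conditions in arguments about the stability of spacetime; see \cite{Few} for a review.

QEIs are well understood for free fields. With self-interaction, the state-independent results concern 1+1 dimensions. They cover conformal theories \cite{FH}, the massive Ising model \cite{BCF}, the sine-Gordon model with an adiabatic cutoff \cite{FC}, and one-particle states of integrable models \cite{BC,BCM}. The question behind these works is whether QEIs survive interaction, and it matters most in 3+1 dimensions. There, the available model-independent inequalities depend on the state \cite{BF}. Farnsworth, Luty and Prilepina \cite{FLP} proposed that \eqref{eq:qei0} holds, with $C_f\sim\ell^{-4}$, if $f$ is normalized and spread over a size $\ell$ in space and time. Some hypothesis on the theory is needed, since the nonminimally coupled free field violates this bound \cite{FO}. We know of no proof for an interacting continuum theory in four dimensions.

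One class of strongly interacting theories in which the question has a precise mathematical form is that of \emph{holographic} theories \cite{Mal}. At large central charge, their states are described by solutions of Einstein's equations in five dimensions, and $\langle T_{\mu\nu}\rangle$ is a coefficient in the expansion of the metric at infinity \cite{HSS}. Kelly and Wall \cite{KW} derived the averaged null energy condition from bulk causality. Levine \cite{Lev} obtained the two-dimensional QEI in the same way, and left higher dimensions open. Local bounds for static states in 2+1 dimensions were found in \cite{FHW}. Whether bulk energy conditions lead to boundary QEIs is asked in \cite{FFKP}. Fliss and Rolph \cite{FR} derive null energy bounds in higher dimensions, but these involve an infinite transverse average and state-dependent corrections.

In geometric terms, \eqref{eq:qei0} is a localized positive energy theorem. Witten's method \cite{Wit,Nes} gives positivity of the \emph{total} energy in anti-de Sitter space \cite{Wang,CH,CS}, and of certain weighted total energies with a four-dimensional bulk \cite{CW}. It relies on special spinors at infinity, which cannot have compact support. Moreover, no local bound should be expected at a fixed time. Spatial averages are unbounded below for the free field in four dimensions \cite{FHR}, and the mass aspect of initial data can be deformed with great freedom in the dimension relevant here \cite{CGNP}. A proof has to use the time evolution.

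In this article we prove \eqref{eq:qei0} for holographic states, with no restriction on their amplitude. The result is a theorem of Lorentzian geometry. Its reading as a QEI rests on the holographic correspondence at leading order in the central charge, which we do not derive.

We list our assumptions in Sec.~\ref{sec:models} and state the inequality in Sec.~\ref{sec:qei}. In Sec.~\ref{sec:frames}, we use a Witten spinor to construct coordinates on part of an arbitrary maximal slice. In Sec.~\ref{sec:slice}, we write the weighted energy of the slice as a positive term, a small error, and one further term linear in the geometry. We show in Sec.~\ref{sec:compare} that the time average of this last term is small as well, which completes the proof. Sec.~\ref{sec:conclusions} discusses what remains open.

\section{Holographic models}\label{sec:models}

We write $X$ for points of Minkowski space and $k\cdot l$ for its metric $\eta$, of signature $(-+++)$. An \emph{inertial frame} is a future-directed unit timelike vector $u$. The anti-de Sitter radius is set to 1.

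\begin{definition}
A \emph{weight} is a compactly supported function $f\ge0$ on Minkowski space such that $f^{1/m}$ is smooth for every $m\in\mathbb N$.
\end{definition}

The usual bump function $\exp(-1/(1-|X|^2))$ on the Euclidean unit ball is an example.

\begin{definition}
Let $\mathcal O$ be an open Euclidean ball in Minkowski space. A \emph{holographic state} over $\mathcal O$ is a smooth, oriented and time-oriented five-dimensional Lorentzian spin manifold $(M,g)$ with the following properties.
\begin{enumerate}
\item[(H1)] The tensor $\cT:=\mathrm{Ric}-\frac12\mathrm{Scal}\,g-6g$ obeys the dominant energy condition.
\item[(H2)] $M$ contains an open subset $(0,z_0)\times\mathcal O$, the \emph{collar}, with coordinates $(\bar z,\bar X)$ in which
\begin{equation}\label{eq:FG}
 g=\bar z^{-2}\Big(d\bar z^2+\big(\eta_{\mu\nu}+\bar z^4\tau_{\mu\nu}(\bar X)+O(\bar z^5)\big)d\bar X^\mu d\bar X^\nu\Big),
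\end{equation}
where $\tau$ is smooth and traceless.
\item[(H3)] For each inertial frame $u$, there is a smooth function $t$ with timelike gradient, defined on an open set containing the collar, such that $t=-u\cdot\bar X+O(\bar z^5)$ on the collar. Its level sets $\Sigma_t$ are closed in $M$, complete, and maximal (of zero mean curvature).
\end{enumerate}
The $O$-estimates are to persist under the derivatives $\bar z\partial_{\bar z}$ and $\partial_{\bar X}$.
\end{definition}

The expectation value of the stress-energy tensor in such a state is \cite{HSS}
\begin{equation}\label{eq:dict}
 \langle T_{\mu\nu}\rangle=\frac{\tau_{\mu\nu}}{4\pi G_N}=\frac{2c}{\pi^2}\,\tau_{\mu\nu},\qquad c=\frac{\pi}{8G_N}.
\end{equation}
The energy density need not be positive; the metric of \cite{HM}, for instance, has constant negative $\tau_{00}$.

Condition (H1) covers pure gravity, gauge fields, and scalars with nonnegative potential. Condition (H2) is the Fefferman--Graham expansion, required only over $\mathcal O$. Condition (H3) is the global regularity assumption; some such assumption is needed to exclude naked singularities of negative mass. The slices may enter black holes, and may have arbitrary topology and further ends. Maximal slices with prescribed boundary exist when there are barriers or the domain of dependence is compact, and 5 is the indicial exponent of their equation \cite{CG}. We take the foliations as a hypothesis, and will use only finitely many of them.

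All of these conditions are qualitative. Neither $z_0$ nor the constants in the $O$-terms will enter our bound.

Let $n$, $K$, $R$ and $N$ denote the future unit normal, second fundamental form, scalar curvature and lapse of $\Sigma_t$. The Gauss equation and the lapse equation of a maximal foliation give, with (H1),
\begin{equation}\label{eq:constr}
 R+12=|K|^2+2\cT(n,n)\ge|K|^2,\qquad \Delta N=\big(4+O(R+12)\big)N,
\end{equation}
with a universal constant in the $O$-term. This is the only way in which (H1) is used.

\section{Quantum energy inequalities}\label{sec:qei}

Our main result is the following.

\begin{theorem}\label{thm:qei}
Let $f$ be a weight and $u_0$ an inertial frame. There is a constant $C$, depending only on $f$ and $u_0$, such that every holographic state over a ball containing $\supp f$ satisfies
\begin{equation}\label{eq:main}
 \int d^4X\,f(X)\,\tau_{\mu\nu}(X)\,u_0^\mu u_0^\nu\ \ge\ -C.
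\end{equation}
\end{theorem}

The class of states is invariant under rescaling $(\bar z,\bar X)$. Hence for $f_\ell(X):=\ell^{-4}f(X/\ell)$ and all $\ell>0$,
\begin{equation}
 \int d^4X\,f_\ell\,\langle T_{\mu\nu}\rangle u_0^\mu u_0^\nu\ \ge\ -\frac{2C}{\pi^2}\,\frac{c}{\ell^4}.
\end{equation}
This is the inequality proposed in \cite{FLP}. In particular, an energy density below $-e$ cannot be maintained throughout a spacetime ball of radius larger than a universal multiple of $(c/e)^{1/4}$.

Let us outline the proof. On each slice we solve Witten's equation with boundary data of squared norm $f$. Witten's identity then expresses $\int f\tau(u,u)\,d^3x$ as a divergent positive integral minus a divergent counterterm. The counterterm has to be subtracted without any knowledge of the geometry. We do this in coordinates $(z,x)$ that are \emph{defined by the values of the spinor}, wherever these are close to their values in hyperbolic space.

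What remains is a positive energy, plus a term linear in the shear of the surfaces $z=\mathrm{const}$. A shear of size $z^2$ contributes to both at order one in each dyadic range of $z$, so the linear term cannot be absorbed on a single slice. Up to small errors, however, its spacetime average is a traceless form on $u^\perp$, and the forms of two frames $u,u'$ agree on $u^\perp\cap u'^\perp$. We prove this on the intersections of the two foliations, so that no time derivatives need to be estimated. For a suitable finite set of frames, these relations force all the forms to be small.

\paragraph{Conventions.}
We fix $f$ and $u_0$. A smooth function on $\{f>0\}$ is called \emph{tame} if it and all its derivatives are $O(f^{-\delta})$ for every $\delta>0$. All derivatives of $\log f$ are tame, because the roots of $f$ are smooth. The tame functions that occur will be independent of the state and of the parameter $\kappa$ below. The exponent $\delta>0$ is arbitrarily small and may change from line to line.

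We will choose small constants $c_0,c_1$, and then a small $\kappa>0$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on the state, on $t$, or on $\kappa$. The exceptions are estimates in terms of $\bar z$ and of the quantities $\rho,D$ of Sec.~\ref{sec:frames}. These serve only to justify limits, and may depend on the state and on $\kappa$.

\section{Spinors and adapted frames}\label{sec:frames}

In this and the next section we fix $u$ and a slice $\Sigma=\Sigma_t$, and write $X=tu+x$ with $x\in u^\perp\cong\R^3$. Indices $a,b,c$ run from 1 to 3, indices $i,j,k$ from 1 to 4, and repeated indices are summed. In the collar, $\Sigma$ has coordinates $(\bar z,\bar x)$ and the metric
\[
 \bar z^{-2}\big(d\bar z^2+(\delta_{ab}+\bar z^4\tau_{ab})d\bar x^ad\bar x^b+O(\bar z^5)\big).
\]
There $R+12=O(\bar z^5)$ and $\bar zN=1+O(\bar z^4)$. We pick an orthonormal frame $\bar e_i$ that differs from $(\bar z\partial_a,-\bar z\partial_{\bar z})$ by $O(\bar z^4)$, and orient $\Sigma$ accordingly.

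\subsection{The Witten spinor}

We use real spinors $\mathbb S=\mathbb H\oplus\mathbb H$, with $\gamma(v)(p,q)=(vq,\bar vp)$ for $v\in\mathbb H=\R^4$ and $\gamma_4=\gamma(1)$. The matrices $\gamma_i$ are symmetric, with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. The group $\mathrm{Spin}(4)=S^3\times S^3$ acts by left multiplication. Set $\s=(1,1)/\sqrt2$, $\s^*=(1,-1)/\sqrt2$ and $P=(1-\gamma_4)/2$. The vectors $\s$ and $\gamma_a\gamma_b\s$ ($a<b$) form an orthonormal basis of $\ker P$, and $\s^*$ and $\gamma_a\s$ one of the range of $P$.

Let $\hn_i=\nabla_i-\frac12\gamma_i$ and $\hD=\gamma_i\hn_i=\gamma_i\nabla_i-2$. The Lichnerowicz formula $(\gamma_i\nabla_i)^2=\Delta-R/4$ yields Witten's identity,
\begin{equation}\label{eq:witten}
 \dv\B(\Psi)=|\hn\Psi|^2-|\hD\Psi|^2+\tfrac14(R+12)|\Psi|^2,\qquad
 \B_i(\Psi):=-\ip{\Psi}{\gamma_{ij}\hn_j\Psi},
\end{equation}
where $\gamma_{ij}=\frac12[\gamma_i,\gamma_j]$. We apply it to quadruples of spinors, with values in $\mathbb S\otimes\R^4$.

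Our model is hyperbolic space, with metric $z^{-2}(dz^2+dx^2)$ and frame $(z\partial_a,-z\partial_z)$. In the model, $\hn_a=z\partial_a-\gamma_aP$ and $\hn_4=-z\partial_z-\frac12\gamma_4$. Put
\[
 \bx=(1,x^1,x^2,x^3),\qquad \chi=f^{1/2}/|\bx|,\qquad \bchi=\chi\bx,\qquad r=\chi z^{-1/2},\qquad \dsl=\gamma_a\partial_a,
\]
so that $|\bchi|^2=f$, and define
\begin{equation}
 \Psi^\circ(z,x)=z^{-1/2}\Big(1+\tfrac z3\dsl+\tfrac{z^2}6\dsl^2+\tfrac{z^3}6\dsl^3\Big)\,\s\otimes\bchi .
\end{equation}
Let $\Theta_i(z,x)$ be its derivative $\hn_i\Psi^\circ$ in the model. One computes
\begin{equation}\label{eq:Theta}
 \gamma_i\Theta_i=\tfrac16z^{7/2}\dsl^4\,\s\otimes\bchi,\qquad
 \Theta_i=r\big(z\Theta^1_i+z^2\Theta_i^2+z^3\Theta^3_i+z^4\Theta^4_i\big),
\end{equation}
with tame coefficients, where $\Theta^1_4=0$ and $\Theta^1_a=\chi^{-1}(\partial_a-\frac13\gamma_a\dsl)\,\s\otimes\bchi$.

On $\Sigma$, let $\bar\Psi$ be $\Psi^\circ(\bar z,\bar x)$ in the frame $\bar e_i$, cut off smoothly between $\bar z=z_1/2$ and $\bar z=z_1$. Then $\hD\bar\Psi=O(\bar z^{7/2})$. Let $\omega$ be the minimum of $z_1$ and $(\bar z^2+\operatorname{dist}(\bar x,\supp\chi)^2)^{1/2}$ in the collar, and $\omega=z_1$ elsewhere. For small $z_1$ we have $|\nabla\omega|\le\frac{11}{10}\omega$.

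\begin{lemma}\label{lem:exist}
There is a unique $\Psi=\bar\Psi+\tilde\Psi$ with $\hD\Psi=0$ and $\tilde\Psi\in L^2$. It depends continuously on $t$. The integrals of $\omega^{-7/2}(|\tilde\Psi|^2+|\nabla\tilde\Psi|^2)$ and of $(R+12)|\Psi|^2$ are finite, uniformly in $t$.
\end{lemma}

\begin{proof}
On a complete manifold, $\gamma_i\nabla_i$ is essentially skew-adjoint \cite{Che}. Hence $\hD$ is invertible on $L^2$, and for bounded Lipschitz $W>0$,
\[
 (2-\sup|\nabla\log W|)\,\|W\tilde\Psi\|\le\|W\hD\tilde\Psi\|=\|W\hD\bar\Psi\|.
\]
Apply this to truncations of $W=\omega^{-7/4}$, noting that $\frac74\cdot\frac{11}{10}<2$ and $\omega^{-7/4}\hD\bar\Psi\in L^2$. The other bounds follow by integrating \eqref{eq:witten} for $W\tilde\Psi$, since $R+12\ge0$. Continuity in $t$, including that of derivatives along the slices, follows from the uniform bounds, interior elliptic estimates and uniqueness.
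\end{proof}

\subsection{Coordinates defined by the spinor}

Let $\cV\subset\mathbb S\otimes\R^4$ consist of the quadruples whose first entry is a multiple of $\s^*$ and whose other entries are orthogonal to $\s$. Note that $P\cV\subset\cV$. The map
\begin{equation}\label{eq:chart0}
 (\Lambda,\log r,x,\xi)\mapsto r\Lambda(\s\otimes\bx+\xi),\qquad \Lambda\in\mathrm{Spin}(4),\quad\xi\in\cV,\quad|\xi|<1,
\end{equation}
is a diffeomorphism onto an open set. Indeed, the first entry of the image determines $\Lambda$, $r$ and the first entry of $\xi$, and the other entries then determine the rest. Now set
\begin{equation}
 z_c=\kappa f^{1/8},\qquad w=c_0^2-|\xi|^2-z/z_c,\qquad \Phi(z,x,\xi)=\Psi^\circ(z,x)+r\xi .
\end{equation}
With $z=\chi^2/r^2$, the function $\Psi^\circ/r-\s\otimes\bx$ and its derivatives in $(\log r,x)$ are $O(zf^{-\delta})$ for $z<2z_c$. After a cutoff in $z/z_c$, it therefore extends to all $(\log r,x)$ with Lipschitz norm $O(\kappa)$. So for small $\kappa$, the map $\Lambda\Phi$ on $\{f>0,\,w>0\}$ is the composition of \eqref{eq:chart0} with a small Lipschitz perturbation of the identity. It is thus a diffeomorphism onto an open set, with uniform bounds.

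Let $\cG\subset\Sigma$ be the open set of points where, in some spin frame, $\Psi=\Phi(z,x,\xi)$ with $f(t,x)>0$ and $w>0$. This defines on $\cG$ smooth functions $z,x,\xi$ and an orthonormal frame $e_i$, and we put $\nu=e_4$. From now on $f$, $\chi$, $\Theta$ and tame functions are evaluated at these coordinates, unless a bar indicates otherwise. On $\cG$ we have $|\Psi|\asymp r$, $z\lesssim\kappa$ and $f^{-\delta}\lesssim z^{-8\delta}$. We do not assume that $(z,x)$ is injective, or that $\cG$ lies in the collar.

The deviation from the model is measured by $\xi$ and by
\begin{equation}
 \alpha_i=e_i(\log z)+\delta_{i4},\qquad \alpha_i^a=e_i(x^a)-z\delta_{ia},\qquad
 \beta_{ijk}=\ip{\nabla_ie_j}{e_k}-\omega^\circ_{ijk},
\end{equation}
where $\omega^\circ_{a4b}=-\omega^\circ_{ab4}=\delta_{ab}$ and the other $\omega^\circ_{ijk}$ vanish. We write $\alpha$ for all $\alpha_i$ and $\alpha_i^a$. We call $\beta_{ab}:=\beta_{a4b}$ the \emph{shear}. The chain rule gives
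\begin{equation}\label{eq:G}
 G_i:=\frac{\hn_i\Psi-\Theta_i}{r}=\frac1r\Big(\alpha_i\,z\partial_z+\alpha_i^a\partial_a+\tfrac14\beta_{ijk}\gamma_k\gamma_j\Big)\Phi+e_i\xi+M_i\xi,
\end{equation}
with $M_4=P$ and $M_a=z\partial_a\log\chi-\gamma_aP$. Inverting the differential of the chart, and using $P\xi\in\cV$, we find
\begin{equation}\label{eq:Gbounds}
\begin{gathered}
 |\beta|+|d\xi|\lesssim|G|+|\xi|,\qquad |\alpha|\lesssim f^{-\delta}(|G|+|\xi|),\\
 |\alpha_4|+|\alpha_4^a|+|\nu\xi+P\xi|\lesssim f^{-\delta}|G|,
\end{gathered}
\end{equation}
with constants independent of $c_0\le\frac12$.

Let $\zeta$ be a smooth function of $w$ with values in $[0,1]$, equal to 0 for $w\le0$ and to 1 for $w\ge c_0^2/2$. We extend it by zero outside $\cG$. The basic quantities of the proof are
\begin{align}
 Q&=\hn\Psi-\zeta\Theta,& \cE_t&=\int_\Sigma|Q|^2+\tfrac14(R+12)|\Psi|^2,\\
 A&=|\alpha|+|\beta|+|\xi|+|d\xi|+(R+12)^{1/2}+\lambda,& \cN_t&=\int_\cG r^2w^2z^{1/4}A^2,
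\end{align}
where $\lambda:=z^2z_c^{-3/2}$. The term $\lambda$ is included so that
\begin{equation}\label{eq:lambda}
 z^2\le A\ \text{ on }\cG,\qquad z^{1/2}\lesssim|\xi|+\lambda\le A\ \text{ on }\cG\cap\{\zeta<1\}.
\end{equation}
Since $\nu w=O(1+z^{-\delta}A)$ and $e_aw=O(z^{-\delta}(z+A))$, this implies
\begin{equation}\label{eq:dzeta}
 \zeta\lesssim w^2,\qquad|\nabla\zeta|\lesssim w^2z^{-1/2}A,\qquad z|e_a\zeta|+z^2|\nu\zeta|\lesssim w^2z^{1/2-\delta}A^2 .
\end{equation}

\subsection{Boundary terms}

Let $\rho=|\tilde\Psi|+|\nabla\tilde\Psi|+\bar z^{10/3}\mathbf 1_{\supp\bar\Psi}$. By Lemma~\ref{lem:exist}, $\int\omega^{-7/2}\rho^2<\infty$. Set $\bar r=\chi(\bar x)\bar z^{-1/2}$ where $\bar z<z_1$, and $\bar r=0$ elsewhere. We call a point \emph{regular} if $\bar z<z_2$ and $\rho\le\bar z^{1/10}\bar r$ with $\bar r>0$; here $z_2$ is small, depending on the state and on $\kappa$. At regular points, let $D=\bar z^{-\delta}\rho/\bar r$.

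\begin{lemma}\label{lem:reg}
The following hold uniformly in $t$.
\begin{enumerate}
\item[(a)] The function $|\Psi|^2+|\nabla\Psi|^2+\bar r^2$ is integrable over the non-regular points.
\item[(b)] The function $(D^2+\bar z^{1-\delta}D)\,\bar r^2$ is integrable over the regular points.
\item[(c)] Regular points lie in $\cG$ and have $\zeta=1$. There, $\log(z/\bar z)$, $x-\bar x$, $\log(f(x)/f(\bar x))$, $e_i-\bar e_i$, $zN-1$, $G$, $\xi$, $d\xi$, $\alpha$ and $\beta$ are all $O(D)$.
\end{enumerate}
In particular, $\cE_t$ and $\int_\cG r^2z^{1/8}A^2$ are finite, uniformly in $t$.
\end{lemma}

\begin{proof}
(a) The derivatives of $\chi$ are $O(\chi^{1-\delta})$, and $\bar z\chi^{1-\delta}\le\chi+\bar z^{1/\delta}$. Hence $|\bar\Psi|+|\nabla\bar\Psi|=O(\bar r+\rho)$. At non-regular points outside a compact set, $\bar r\le\omega^{-1/10}\rho$, and the claim follows.

(b) This follows from $\int\omega^{-7/2}\rho^2<\infty$ by Cauchy--Schwarz, as $\bar r=O(\bar z^{-1/2})$.

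(c) At a regular point, $\rho\ge\bar z^{10/3}$ forces $f(\bar x)\ge\bar z^{112/15}$. So $\bar z/z_c(\bar x)\le\bar z^{1/15}/\kappa$ is small, and $\Psi^\circ(\bar z,\bar x)$ lies well inside the chart. The value $\Psi$ differs from it by a relative error $\rho/\bar r\le\bar z^{1/10}$. Hence the frame, $\log r$, $x$ and $\xi$ differ from their barred values by $O(\rho/\bar r)$. The bounds on $f$ and $z$ follow because $f^\delta$ is Lipschitz, and that on $zN$ because $\bar z^4=O(D)$. Finally, $\hn\Psi=\Theta(\bar z,\bar x)+O(\rho)$ in the frame $\bar e_i$. Thus $G=O(D)$, and \eqref{eq:Gbounds} gives the rest.

For the last statement, note in addition that $\bar r^2\bar z^{1/8}\cdot\bar z^4z_c(\bar x)^{-3}$ is integrable.
\end{proof}

We will apply the divergence theorem to vector fields on $\cG$, extended by zero. These are locally Lipschitz on $\Sigma$, for the following reason. On approaching $\partial\cG$, the product $wz$ tends to 0. Each field is bounded by $r^2w^2$ times a positive power of $z$, times at most one factor $1+|\nabla\Psi|/r$ or $1+|\nabla\log N|$. Differentiation costs a factor $f^{-\delta}(1+|\nabla\Psi|/r)/w$, or a derivative of $\nabla\Psi$ or $\log N$. So the fields tend to 0 at $\partial\cG$ and have locally bounded derivatives.

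By completeness, there are compactly supported cutoffs $0\le\theta_\epsilon\le1$ with uniformly bounded gradient, which equal 1 on any given compact set for small $\epsilon$. We choose them of the form $\theta(\bar z/\epsilon)$ on $\supp\bar\Psi$. The \emph{flux} of a field $Y$ is
\[
 \Fl(Y)=\int\theta_\epsilon\dv Y=-\int\ip{\nabla\theta_\epsilon}{Y},
\]
and $o(1)$ refers to $\epsilon\to0$. Lemma~\ref{lem:reg} gives two rules.
\begin{enumerate}
\item[(F1)] Integrable fields have flux $o(1)$. This includes all fields bounded by $r^2z^{1-\delta}(|\alpha|+|\beta|+|\xi|)$ or by $r^2|\xi|^2$.
\item[(F2)] For $p\ge1$ and tame $\varphi$, the field $\zeta r^2z^p\varphi\,e_i$ differs by an integrable field from $\bar r^2\bar z^p\varphi(\bar x)\bar e_i$. Up to $o(1)$, its flux is therefore that of $r^2z^p\varphi\,e_i$ in the model. The latter vanishes for $i\le3$, and is a multiple of $\int\chi^2\varphi\,d^3x$ for $i=4$.
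\end{enumerate}

\section{Energy density on one slice}\label{sec:slice}

We first show that the error integral $\cN_t$ is small compared with the energy $\cE_t$.

\begin{lemma}\label{lem:coercive}
If $c_0$ and then $\kappa$ are small enough, $\cN_t\lesssim\kappa^{1/16}(\cE_t+\kappa^{-3})$.
\end{lemma}

\begin{proof}
Let $p=\frac18$ and $W=r^2w^2\big(z^p|\xi|^2+(z_c^p-z^p)\lambda^2\big)$. Without the error terms in \eqref{eq:Gbounds}, we would have $\nu z=-z$, $\nu x=0$, $\nu\xi=-P\xi$ and $\dv\nu=3$. Keeping the errors, and using $z_c^p\lambda\le z^pz_c^{1/2}$, we obtain
\begin{multline*}
 \dv(W\nu)=r^2w^2z^p\Big((4-p)|\xi|^2-2|P\xi|^2+p\lambda^2\\
 +O\big((c_0+\kappa^{1/2})(|\xi|+\lambda)^2+f^{-\delta}|G|(|\xi|+\lambda)\big)\Big)+\frac{2W}{w}\,\nu w .
\end{multline*}
Now $rG=Q-(1-\zeta)\Theta$, and $|\Theta|\lesssim rzf^{-\delta}$. By \eqref{eq:lambda},
\begin{equation}\label{eq:GQ}
 |G|\lesssim|Q|/r+z^{1/2}f^{-\delta}(|\xi|+\lambda).
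\end{equation}
For the last term in the divergence, we have
\[
 \nu w=2|P\xi|^2+z/z_c+O\big(f^{-\delta}(|Q|/r+z)\big)\ge-Cf^{-\delta}|Q|/r,
\]
because $z/z_c$ dominates $zf^{-\delta}$ for small $\kappa$. Since also $W\lesssim r^2w^2z^p(|\xi|+\lambda)$, Cauchy--Schwarz yields
\[
 \dv(W\nu)\ge\tfrac p2\,r^2w^2z^p(|\xi|^2+\lambda^2)-C|Q|^2 .
\]
The part of $W\nu$ containing $|\xi|^2$ has flux $o(1)$. By Lemma~\ref{lem:reg}, the other part has flux at most $C\int fz_c^{-3}d^3x+o(1)\lesssim\kappa^{-3}+o(1)$. Therefore
\[
 \int_\cG r^2w^2z^{1/8}(|\xi|^2+\lambda^2)\lesssim\cE_t+\kappa^{-3}.
\]
The claim follows from \eqref{eq:Gbounds}, \eqref{eq:GQ} and $z^{1/8}f^{-\delta}\lesssim\kappa^{1/16}$.
\end{proof}

Next we analyse terms that are linear in the deviation from the model. Write $F\simeq F'$ if
\[
 \limsup_{\epsilon\to0}\Big|\int\theta_\epsilon(F-F')\Big|\lesssim\cN_t .
\]
Functions that are $O(r^2w^2z^{1/4}A^2)$ are $\simeq0$, and so are divergences with flux $o(1)$. Let $\cL_p$ be the set of finite sums of terms $\zeta r^2z^p\varphi q$, where $\varphi$ is tame and $q$ is a component of $\alpha$, $\beta$, $\xi$ or $d\xi$. For $p\ge3$, these terms are $\simeq0$ by \eqref{eq:lambda}. The following identity, with $\tilde\varphi_a:=\chi^{-2}\partial_a(\chi^2\varphi)$, will be used repeatedly:
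\begin{multline}\label{eq:div}
 \dv(\zeta r^2z^p\varphi\,e_i)=\zeta r^2z^p\Big((4-p)\varphi\,\delta_{i4}+\tilde\varphi_a(z\delta_{ia}+\alpha_i^a)+\varphi\big((p-1)\alpha_i+\beta_{jij}\big)\Big)\\
 +r^2z^p\varphi\,e_i\zeta .
\end{multline}

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item[(a)] An element of $\cL_1$ that involves only $\alpha_a$, $\alpha_a^b$, $\beta_{4a4}$, $\beta_{bab}$ and $e_a\xi$ is $\simeq$ an element of $\cL_2$.
\item[(b)] Every element of $\cL_2$ is $\simeq\zeta r^2z^2\varphi^{ab}\beta_{ab}$ with tame symmetric $\varphi^{ab}$. Moreover, $\zeta r^2z^2\varphi\,\beta_{aa}\simeq0$ for every tame $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\{1,2\}$. Write $q\approx0$ if, for all tame $\varphi$, the function $\zeta r^2z^p\varphi q$ is $\simeq$ an element of $\cL_2$ (if $p=1$), or is $\simeq0$ (if $p=2$). This holds if $q=O(z^{-\delta}A^2)$, and if $q$ is $z$ times a component of $\alpha,\beta,\xi$ or $d\xi$. For a component $q$ of $\alpha,\beta$ or $\xi$, the field $\zeta r^2z^p\varphi q\,e_i$ has flux $o(1)$. So \eqref{eq:div} and \eqref{eq:dzeta} give
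\begin{equation}\label{eq:parts}
 \zeta r^2z^p\varphi\,e_aq\simeq-\zeta r^2z^{p+1}\tilde\varphi_aq,\qquad e_aq\approx0,\qquad \nu q\approx(p-4)q .
\end{equation}

\emph{Commutators.} We have $[\nu,e_a]=-e_a+(\beta_{4ak}-\beta_{a4k})e_k$ and $[e_a,e_b]=(\beta_{abk}-\beta_{bak})e_k$. Applying the first to $x^b$ and $\log z$, and the second to $\log z$, we get from \eqref{eq:parts}
\begin{equation}\label{eq:comm}
 (p-3)\alpha_a^b\approx0,\qquad(3-p)\alpha_a\approx\beta_{4a4},\qquad\beta_{ab}\approx\beta_{ba}.
\end{equation}

\emph{Horizontal divergence.} By (F2), the fields $\zeta r^2z^p\varphi\,e_a$ and $\zeta r^2z^{p+1}\tilde\varphi_a\nu/(3-p)$ have flux $o(1)$; for the second, note that $\int\chi^2\tilde\varphi_a\,d^3x=0$. In the difference of their divergences, the term $\zeta r^2z^{p+1}\tilde\varphi_a$ cancels. With \eqref{eq:dzeta} and $\alpha_a^b\approx0$, this leaves
\begin{equation}\label{eq:hor}
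 (p-1)\alpha_a+\beta_{jaj}\approx0 .
\end{equation}

\emph{Dirac equation.} Expanding \eqref{eq:G}, we find that $G_i$ equals
\begin{equation}\label{eq:G0}
 G^0_i:=L_i+e_i\xi+\begin{cases}P\xi&(i=4),\\-\gamma_iP\xi&(i\le3),\end{cases}\qquad
 L_i:=\big(\tfrac14\beta_{ijk}\gamma_k\gamma_j-\tfrac12\alpha_i\big)\s\otimes\bx+\alpha_i^a\,\s\otimes\frac{\partial_a\bchi}{\chi},
\end{equation}
plus $z$ times tame linear terms, plus $O(z^{-\delta}A^2)$. Since $\hD\Psi=0$, Eq.~\eqref{eq:Theta} gives $\gamma_iG_i=O(z^{4-\delta})$, and thus $\gamma_iG_i^0\approx0$. Take the scalar product of the first entry with $\gamma_a\s$. The terms with $\xi$ drop out, because $\gamma_a\s$ is orthogonal to $\s^*$ and $\gamma_i\s^*$. Using
\[
 \ip{\s}{\gamma_a\gamma_i\gamma_k\gamma_j\s}=\delta_{ai}\delta_{kj}-\delta_{ak}\delta_{ij}+\delta_{aj}\delta_{ik},
\]
we obtain $\beta_{jaj}\approx\alpha_a$. With \eqref{eq:hor} and \eqref{eq:comm}, it follows that $\alpha_a$, $\beta_{4a4}$ and $\beta_{bab}$ are all $\approx0$. This proves (a).

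From now on let $p=2$. Applying $[e_a,e_b]$ to $x^c$ gives
\[
 z(\alpha_a\delta_{bc}-\alpha_b\delta_{ac}-\beta_{abc}+\beta_{bac})=e_b\alpha_a^c-e_a\alpha_b^c+O(A^2).
\]
Multiply by $\zeta r^2z\varphi$ and use the first relation in \eqref{eq:parts} with exponent 1. The right-hand side becomes an element of $\cL_2$ involving only the $\alpha_a^c$. Hence $\beta_{abc}\approx\beta_{bac}$. As $\beta_{abc}$ is antisymmetric in $b,c$, we conclude $\beta_{abc}\approx0$.

\emph{Scalar curvature.} In any orthonormal frame,
\[
 R=-2e_i(\dv e_i)-\sum_i\big((\dv e_i)^2+\tr(\nabla e_i\circ\nabla e_i)\big).
\]
In our frame this reads $R+12=-2\nu\beta_{aa}-8\beta_{aa}-2e_a\beta_{jaj}+O(A^2)$. Since $0\le R+12\le A^2$, Eq.~\eqref{eq:parts} gives $\beta_{aa}\approx0$.

\emph{Radial components.} At this point, $G^0_a\approx\frac12\beta_{ab}\gamma_b\s\otimes\bx-\gamma_aP\xi$, and so $\gamma_aG^0_a\approx-3P\xi$. The Dirac equation yields $G^0_4\approx-3P\xi$, that is,
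\[
 L_4+(4P-2)\xi\approx0 .
\]
The map $(\alpha_4,\alpha_4^a,\beta_{4jk})\mapsto L_4$ is injective, its range is complementary to $\cV$, and the inverse of the resulting decomposition has tame coefficients. Hence $\alpha_4$, $\alpha_4^a$, $\beta_{4jk}$ and $\xi$ are $\approx0$, and so is $d\xi$ by \eqref{eq:parts}. Only the symmetric traceless part of the shear is left, which proves (b).
\end{proof}

We can now compute the weighted energy of the slice.

\begin{proposition}\label{prop:slice}
There are tame functions $\varphi^{ab}$, depending only on $f$ and $u$, such that
\begin{equation}\label{eq:slice}
 \int f\,\tau(u,u)\,d^3x=\cE_t+\int_\cG\zeta\,\frac fz\,z^2\varphi^{ab}\beta_{ab}+O(\cN_t).
\end{equation}
\end{proposition}

\begin{proof}
Let $\B^\circ_i(z,x)$ be the components of $\B(\Psi^\circ)$ in the model, and put $\B^\circ=\B_i^\circ e_i$ on $\cG$. Each $\B^\circ_i$ is $r^2$ times a polynomial in $z$ with tame coefficients. This polynomial is divisible by $z$, and by $z^2$ if $i=4$.

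We first compare fluxes. We have
\[
 \B_i(\Psi)-\B_i(\bar\Psi)=\B_i(\tilde\Psi)-2\ip{\tilde\Psi}{\gamma_{ij}\hn_j\bar\Psi}-\nabla_j\ip{\bar\Psi}{\gamma_{ij}\tilde\Psi}.
\]
The last term is divergence-free. The first two are integrable by Lemma~\ref{lem:exist}, as $\hn\bar\Psi=O(\bar z^{1/2})$. In the collar, $\ip{\nabla_a\bar e_4}{\bar e_b}=\delta_{ab}-2\bar z^4\tau_{ab}+O(\bar z^5)$. This gives
\[
 \B_4(\bar\Psi)=\B_4^\circ(\bar z,\bar x)+\bar z^3f\,\tau_{aa}+O(\bar z^4).
\]
Since $\tau_{aa}=\tau(u,u)$, rule (F2) yields
\begin{equation}\label{eq:fluxes}
 \Fl(\B(\Psi))=\Fl(\zeta\B^\circ)+\int f\,\tau(u,u)\,d^3x+o(1).
\end{equation}

Next we compare divergences. By the definitions of $Q$ and $G$,
\[
 |\hn\Psi|^2-|Q|^2=2\zeta r\ip{\Theta}{G}+\zeta|\Theta|^2+\zeta(1-\zeta)|\Theta|^2 .
\]
The last term is $\simeq0$ by \eqref{eq:lambda}. The first is $\simeq2\zeta r^2z\ip{\Theta^1_a}{G^0_a}$ plus an element of $\cL_2$. Now $\gamma_a\Theta_a^1=0$ and $P\Theta_a^1=0$, so $\xi$ and the shear drop out of $\ip{\Theta^1_a}{G^0_a}$. Also, $\beta_{abc}$ enters only through its trace, by the orthonormality of the $\gamma_a\gamma_b\s$. Thus Lemma~\ref{lem:linear}(a) applies to this term.

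In the model, \eqref{eq:witten} says that the divergence of $\B^\circ$ is $|\Theta|^2-|\gamma_i\Theta_i|^2$, and $\zeta|\gamma_i\Theta_i|^2\simeq0$. By \eqref{eq:div} and \eqref{eq:dzeta}, therefore, $\dv(\zeta\B^\circ)\simeq\zeta|\Theta|^2$ up to an element of $\cL_2$ and an element of $\cL_1$. The latter involves only $\alpha_a^b$ and $\beta_{jaj}$. So Lemma~\ref{lem:linear} shows that
\[
 |\hn\Psi|^2-|Q|^2\simeq\dv(\zeta\B^\circ)+\zeta r^2z^2\varphi^{ab}\beta_{ab}.
\]
The shear term is integrable by Lemma~\ref{lem:reg}. Insert this into \eqref{eq:witten}, integrate against $\theta_\epsilon$ and use \eqref{eq:fluxes}. Absorbing the tame factor $r^2z/f=|\bx|^{-2}$ into $\varphi^{ab}$ gives \eqref{eq:slice}.
\end{proof}

In the model, the lapse is $1/z$. We will need to know that it is rarely much smaller than this.

\begin{lemma}\label{lem:lapse}
The function $h:=(1-zN)_+$ satisfies $\int_\cG r^2\zeta^2z^{3/2}(h^2+|\nabla h|^2)\lesssim\cN_t$.
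\end{lemma}

\begin{proof}
We work on the set $\{zN<1\}$, with $V=z(\nabla N-N\nu)$. There $\nabla h=-V+O(A)$. By \eqref{eq:constr},
\[
 \dv V=-2\ip V\nu+O(A+A^2+A|V|).
\]
For $W=r^2z^{3/2}$ we have $\nabla W=W\big(-\frac12\nu+O(z^{-\delta}(z+A))\big)$. In the divergence of $Y=W\zeta^2h\,(\frac54h\nu-V)$, the terms $h\ip V\nu$ cancel. What remains is
\[
 \dv Y=W\zeta^2\Big(|V|^2+\tfrac{25}8h^2+O\big(z^{-\delta}A(h+|V|)+A^2+z^{1-\delta}h|V|\big)\Big)+O\big(W\zeta|\nabla\zeta|(h+|V|)\big).
\]
By Cauchy--Schwarz and \eqref{eq:dzeta},
\[
 \dv Y\ge\tfrac12W\zeta^2(|V|^2+h^2)-Cr^2w^2z^{1/4}A^2 .
\]
Integrate against $\theta_\epsilon^2$. The boundary term is absorbed, up to a multiple of $\int|\nabla\theta_\epsilon|^2Wh^2$. This tends to 0, since $Wh^2$ is integrable by Lemma~\ref{lem:reg}.
\end{proof}

\section{Comparison of inertial frames}\label{sec:compare}

We now let $t$ vary over the bounded range in which the plane $-u\cdot X=t$ meets $\supp f$. From here on, $\cG$ denotes the union of the sets constructed on these slices. It carries the function $X=tu+x$ and the measure $dm=(f/z)\,dt\,d\mathrm{vol}_{\Sigma_t}$. For a tame $\varphi$ and $k\in u^\perp$, define the averaged shear
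\begin{equation}
 I_u(k)=\int\zeta z^2\varphi(X)\,\beta(k)\,dm,\qquad\beta(k):=k^ak^b\beta_{ab}.
\end{equation}
This is a quadratic form on $u^\perp$. We write $\cN$ for the sum of $\int\cN_t\,dt$ over the frames under consideration. By Lemma~\ref{lem:linear}(b),
\begin{equation}\label{eq:trace}
 |\tr I_u|\lesssim\cN .
\end{equation}
The main task of this section is the following proposition.

\begin{proposition}\label{prop:compare}
If $u\ne u'$ and $k$ is a unit vector orthogonal to both, then $|I_u(k)-I_{u'}(k)|\lesssim\cN$.
\end{proposition}

Primes will denote objects belonging to $u'$, and $\nabla$ is now the connection of $M$. For a vector $k$ of Minkowski space, set $E_k=-(k\cdot u)n+k^ae_a$ on $\cG$. Since $|K|\le A$, any unit vector $Z$ tangent to $\Sigma_t$ satisfies
\begin{equation}\label{eq:struct}
\begin{aligned}
 \nabla_Z\nu&=Z-\ip Z\nu\nu+O(A),&\quad\nabla_ZE_k&=-\ip Z{E_k}\nu+O(A),\\
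 Z(\log z)&=-\ip Z\nu+O(A),&Z(k\cdot X)&=z\ip Z{E_k}+O(A).
\end{aligned}
\end{equation}
On $\cG\cap\cG'$, the mismatch of the two constructions is described by the functions
\begin{equation}\label{eq:mismatch}
 v_k:=\ip{\nu'}{E_k},\quad\ip\nu{\nu'}-1,\quad\ip{E_k}{E'_l}-k\cdot l,\quad\log\frac z{z'},\quad\log\frac{f(X)}{f(X')},\quad X-X',
\end{equation}
with $k,l$ in a fixed basis. Let $\sigma$ be the Euclidean norm of this list, and $v$ that of the $v_k$ alone. We work on the set where
\[
 w_S:=c_1^2-\sigma^2-z^{1/2}>0 .
\]
For small $c_1$, the two frames define equivalent norms there, and $\ip n{n'}=u\cdot u'+O(\sigma)$. So $\Sigma_t$ and $\Sigma'_{t'}$ meet transversally, in a three-manifold $S$. Along $S$, both \eqref{eq:struct} and its primed version apply. The second fundamental form of $S$ in $M$ is $O(A+A')$, since its components along $n$ and $n'$ are restrictions of $K$ and $K'$. A tilde on a vector denotes its orthogonal projection onto $TS$.

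Let $s_0=((u\cdot u')^2-1)^{1/2}$, and put $d\mu=s_0^{-1}fz^{-2}\,dt\,dt'\,d\mathrm{vol}_S$, with $f=f(X)$. The gradient of $t'$ on $\Sigma_t$ has length $(s_0+O(\sigma))/N'$. So by the coarea formula,
\begin{equation}\label{eq:J}
 d\mu=J\,dm=J'dm',\qquad J=\frac{1+O(\sigma)}{z'N'},\qquad J'=\frac{1+O(\sigma)}{zN}.
\end{equation}
Choose a smooth function $\pi_0$ with values in $[0,1]$, equal to 1 on $[0,\frac12]$ and to 0 on $[\frac34,1]$. Choose $\zeta_S$ as a function of $w_S$ in the same way as $\zeta$ was chosen as a function of $w$. Set
\begin{gather*}
 \Pi=\zeta\zeta'\pi_0(h)\pi_0(h'),\qquad\Xi=\Pi^3\zeta_S,\\
 \cA=\sigma+z^{-5/8}(A+A')+h+h'+|\nabla h|+|\nabla h'|,
\end{gather*}
where $\nabla h$ and $\nabla h'$ are the gradients along the respective slices. On the support of $\Pi$ we have $J,J'\lesssim1$. The functions \eqref{eq:mismatch} have derivatives $O(1+z^{-\delta}(A+A'))$ along $S$, and $\sigma\gtrsim1$ where $\zeta_S<1$. With \eqref{eq:lambda} and \eqref{eq:dzeta}, this gives
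\begin{equation}\label{eq:Xi}
 \cA\ge z^{11/8},\qquad\Xi\lesssim\Pi^2w_S^2,\qquad|\nabla^S\Xi|\lesssim\Pi^2w_S^2\,\cA .
\end{equation}

We will apply the divergence theorem on $S$ with the cutoff $\theta_\epsilon$ of $\Sigma_t$. This is legitimate: $S$ is closed in $\Sigma_t$, and our fields extend by zero to locally Lipschitz fields as before. We then integrate over $t'$, let $\epsilon\to0$, and integrate over $t$. No boundary term arises if the field is integrable with respect to $dt\,dt'\,d\mathrm{vol}_S$.

At points that are regular for both frames, Lemma~\ref{lem:reg} shows that $\Xi=1$ and that $\sigma$, $J-1$ and $J'-1$ are $O(D+D')$. The remaining points of $\cG$ have finite $m$-measure. This follows from Lemma~\ref{lem:reg}(a) for both frames, since at points regular for $u$, both $dm$ and $\bar r'^2dt'\,d\mathrm{vol}_{\Sigma'}$ are comparable to $f(\bar X)\bar z^{-5}d\bar z\,d^4\bar X$. The same holds with the frames exchanged. In particular, $(\sigma^2+z^{1-\delta}\sigma)$ is $\mu$-integrable on the support of $\Pi$.

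The first step is to show that the mismatch is small.

\begin{lemma}\label{lem:mismatch}
If $c_1$ and then $\kappa$ are small enough, $\int_{w_S>0}z^{3/2}\,\Pi^2w_S^2\,\cA^2\,d\mu\lesssim\cN$.
\end{lemma}

\begin{proof}
All terms of $\cA$ except $\sigma$ are controlled by \eqref{eq:J}, Lemma~\ref{lem:lapse} and the definition of $\cN$. In the same way, with \eqref{eq:dzeta}, we have $\int_{w_S>0}z^{3/2}|\nabla^S\Pi|^2d\mu\lesssim\cN$.

To estimate $\sigma$, we differentiate along $\tilde\nu$. Note that $\tilde\nu-\nu$ and $\nu'-\nu$ are $O(v)$, and that the scalar products among $\nu,\nu',\tilde\nu$ are $1+O(v^2)$. Put $b=z^{-\delta}(A+A')$. Then \eqref{eq:struct} gives
\[
 \tilde\nu(v_k)=-v_k+O(v^3+b),\qquad\dv_S\tilde\nu=2+O(v^2+b).
\]
The other functions in \eqref{eq:mismatch} have derivative $O(v^2+z^{1-\delta}v+b)$ along $\tilde\nu$. Consequently,
\begin{align}
 \tilde\nu(\sigma^2)&=-2v^2+O\big(\sigma(v^2+z^{1-\delta}v+b)\big),\\
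 \dv_S(fz^{p-2}\tilde\nu)&=fz^{p-2}\big(4-p+O(v^2+z^{1-\delta}v+b)\big).\label{eq:divS}
\end{align}
Also $\tilde\nu(w_S)\ge v^2+\frac14z^{1/2}-Cz^{1-\delta}-Cb\ge-Cb$. Now take $p=\frac32$, so that $4-p>2$. Using $v\le\sigma$ and Cauchy--Schwarz, we find
\[
 \dv_S\big(fz^{-1/2}\Pi^2w_S^2\sigma^2\tilde\nu\big)\ge fz^{-1/2}\Big(\tfrac14\Pi^2w_S^2\sigma^2-C\big(\Pi^2b^2+|\nabla^S\Pi|^2\big)\Big).
\]
The field is integrable, and $fz^{-1/2}dt\,dt'\,d\mathrm{vol}_S=s_0z^{3/2}d\mu$. Integration gives the claim.
\end{proof}

The second step is to show that the intersections fill almost all of $\cG$, with the right density. We extend $J\Xi$ and $J'\Xi$ by zero.

\begin{lemma}\label{lem:cover}
We have $\int z^3|\zeta-J\Xi|\,dm+\int z'^3|\zeta'-J'\Xi|\,dm'\lesssim\cN$.
\end{lemma}

\begin{proof}
On $\Sigma_t$, Eqs.~\eqref{eq:div}, \eqref{eq:lambda} and \eqref{eq:dzeta} give
\[
 \dv(fz^2\zeta\nu)=\frac fz\big(z^3\zeta+O(w^2z^{1/4}A^2)\big).
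\]
On $S$, Eqs.~\eqref{eq:divS} and \eqref{eq:Xi} give
\[
 \dv_S(fz\,\Xi\,\tilde\nu)=\frac f{z^2}\big(z^3\Xi+O(z^{3/2}\Pi^2w_S^2\cA^2)\big).
\]
Integrate both against $\theta_\epsilon$, and subtract. The boundary term is the integral of
\[
 z^3\ip{\nabla\theta_\epsilon}{J\Xi\,\tilde\nu-\zeta\nu}
\]
over the slice, with the measure induced by $m$. The vector $J\Xi\tilde\nu-\zeta\nu$ is bounded, and it is $O(D+D')$ outside a set of finite $m$-measure. By Lemma~\ref{lem:reg}(b), the boundary term tends to 0 for almost every $t$. So by Lemma~\ref{lem:mismatch}, the limit superior of the integral of $\theta_\epsilon z^3(\zeta-J\Xi)$ over the slice is bounded above by a function of $t$ whose integral is $\lesssim\cN$.

The negative part of $\zeta-J\Xi$ is controlled separately. Since $\Xi\le\zeta$, Eq.~\eqref{eq:J} shows
\[
 (J\Xi-\zeta)_+\le\Xi\,(J-1)_+\lesssim J\,\Xi\,\cA .
\]
Further, $z^3\cA\lesssim z^{3/2}\cA^2$ by \eqref{eq:Xi}. Hence $\int z^3(J\Xi-\zeta)_+dm\lesssim\cN$, and Fatou's lemma gives the first bound.

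The second follows by the same argument, using the field $f(X')z'^2\zeta'\nu'$ and the cutoffs of $\Sigma'_{t'}$. Replacing $z^3$ by $z'^3$ on $S$ costs only $O(z^3\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $E=E_k$. Since $k$ is orthogonal to $u$ and $u'$, both $\tilde E-E$ and $E'_k-E$ are $O(\sigma)$. Write $v_k=\ip{\nu'-\nu}{E}$ and differentiate along $\tilde E$. The terms $\tilde E$ from $\nabla_{\tilde E}\nu'$ and $\nabla_{\tilde E}\nu$ in \eqref{eq:struct} cancel, and the definition of the shear gives
\[
 \tilde E(v_k)=\beta'(k)-\beta(k)+O\big(\sigma(\sigma+A+A')\big).
\]
Also $\dv_S\tilde E=O(\sigma+A+A')$ and $\tilde E(X)=O(z+A)$. With \eqref{eq:Xi}, we obtain
\[
 \dv_S\big(f\varphi\,\Xi\,v_k\tilde E\big)=\frac f{z^2}\Big(z^2\varphi\,\Xi\,\big(\beta'(k)-\beta(k)\big)+O\big(z^{2-\delta}\,\Pi^2w_S^2\,\sigma(z+\cA)\big)\Big).
\]
The field is integrable, and $z^{2-\delta}\sigma(z+\cA)\lesssim z^{3/2}\cA^2$. Moreover, $z'^2\varphi(X')-z^2\varphi(X)=O(z^{2-\delta}\sigma)$, because $f^\delta\varphi$ and $f^\delta$ are Lipschitz and $f(X)\asymp f(X')$. So Lemma~\ref{lem:mismatch} yields
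\[
 \int z^2\varphi(X)\beta(k)\,J\Xi\,dm=\int z'^2\varphi(X')\beta'(k)\,J'\Xi\,dm'+O(\cN).
\]
It remains to replace $J\Xi$ by $\zeta$, and $J'\Xi$ by $\zeta'$. As $|\zeta-J\Xi|\lesssim\zeta\lesssim w^2$, the first error is bounded by
\[
 \int z^{2-\delta}A\,|\zeta-J\Xi|\,dm\lesssim\int\big(w^2z^{1-2\delta}A^2+z^3|\zeta-J\Xi|\big)\,dm\lesssim\cN,
\]
by Lemma~\ref{lem:cover}. The second is bounded in the same way.
\end{proof}

The last ingredient is a piece of linear algebra, of the kind familiar from the Kochen--Specker theorem. We regard inertial frames as points of hyperbolic three-space, with tangent spaces $u^\perp$.

\begin{lemma}\label{lem:pentagon}
There is a finite set $U$ of inertial frames with the following properties.
\begin{enumerate}
\item[(a)] Let $(I_u)_{u\in U}$ be traceless quadratic forms on the spaces $u^\perp$. If $I_u=I_{u'}$ on $u^\perp\cap u'^\perp$ for all $u,u'\in U$, then all $I_u$ vanish.
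\item[(b)] $\sum_{u\in U}u\otimes u=a\,u_0\otimes u_0+a'\eta^{-1}$ with $a>0$ and $a'\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a geodesic segment from $u$ to $u'$, and forms as in (a). By hypothesis, they agree on vectors normal to the segment. By tracelessness, they also take the same value on its unit tangents at the two ends.

Given $u$ and orthonormal $k,l\in u^\perp$, there is a right-angled pentagon in a totally geodesic plane, with a vertex at $u$ and edges there in the directions $k$ and $l$. Suppose that its vertices belong to $U$, and let $y_j$, $j\in\mathbb Z/5$, be the value of the forms on the unit tangent of the $j$-th edge. The normal of this edge within the plane is tangent to the edges $j-1$ and $j+1$ at its two ends. Hence $y_{j-1}=y_{j+1}$ for all $j$. Since 5 is odd, all $y_j$ coincide, and so $I_u(k)=I_u(l)$. We can choose five pairs $k,l$ such that the tensors $k\otimes k-l\otimes l$ span the traceless symmetric tensors on $u^\perp$. The five pentagons then force $I_u=0$.

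Do this for five base points, no three of them on a geodesic. Any other $u\in U$ is joined to the base points by at least three distinct geodesics. So $I_u$ vanishes on three distinct planes, and is zero. Thus (a) holds for every finite set that contains all these pentagons. Take one that is invariant under the rotation group of a cube centred at $u_0$; then (b) holds as well.
\end{proof}

We now combine these results.

\begin{proof}[Proof of Theorem~\ref{thm:qei}]
Take $U$ from Lemma~\ref{lem:pentagon}, and fix $c_0$ and $c_1$ for all frames and pairs of frames in $U$. Let $\cE$ and $\cN$ be the sums over $U$ of $\int\cE_t\,dt$ and $\int\cN_t\,dt$. Both are finite by Lemma~\ref{lem:reg}.

The linear map that sends a family of quadratic forms $(I_u)_{u\in U}$ to its traces and its differences on the planes $u^\perp\cap u'^\perp$ is injective, by Lemma~\ref{lem:pentagon}(a). So \eqref{eq:trace} and Proposition~\ref{prop:compare} give $|I_u|\lesssim\cN$ for every $u\in U$ and every fixed tame $\varphi$. We apply this to the finitely many functions $\varphi^{ab}$ of Proposition~\ref{prop:slice}.

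Integrate \eqref{eq:slice} over $t$ and sum over $U$. Since $\tau$ is traceless, Lemma~\ref{lem:pentagon}(b) and Lemma~\ref{lem:coercive} yield
\begin{equation}\label{eq:final}
 a\int f\,\tau(u_0,u_0)\,d^4X\ \ge\ \cE-C_1\cN\ \ge\ \cE-C_2\kappa^{1/16}(\cE+\kappa^{-3}),
\end{equation}
where $C_2$ depends only on $f$ and $u_0$. Fix $\kappa$ small enough for the preceding lemmas and such that $C_2\kappa^{1/16}\le\frac12$. The right-hand side is then at least $\frac12(\cE-\kappa^{-3})$. As $\cE\ge0$, this proves \eqref{eq:main} with $C=\kappa^{-3}/2a$.
\end{proof}

\section{Conclusions and outlook}\label{sec:conclusions}

We have shown that the spacetime-averaged energy density of holographic states in 3+1 dimensions obeys a state-independent lower bound. The bound is proportional to the central charge and has the scaling expected from the Casimir effect. It holds at the fully nonlinear level, and is insensitive to the boundary geometry outside the averaging region. In fact, \eqref{eq:final} says more: the averaged energy density, plus a constant, controls the positive bulk quantity $\cE$. This contains the energy of matter and gravitational waves, weighted by $|\Psi|^2$.

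Several questions are left open. One would like to derive (H3) from a causal form of cosmic censorship, or to avoid it. Our constant is far from optimal, and we have not addressed corrections of lower order in $c$.

The dominant energy condition excludes bulk scalars of negative squared mass, which correspond to relevant operators. Some restriction on these is to be expected, since theories with a moduli space of vacua should behave like the conformally coupled free field, for which \eqref{eq:qei0} fails. It would be interesting to know whether the absence of a moduli space is the exact condition for a QEI.

Finally, the comparison of inertial frames does not depend on the dimension in an essential way, but the counterterms do. In higher dimensions, linear terms of higher order in $z$ become relevant, and an extension would have to iterate the argument of Sec.~\ref{sec:compare}.

\begin{thebibliography}{CGNP18}\small
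\bibitem[BC16]{BC} H.~Bostelmann and D.~Cadamuro, Negative energy densities in integrable quantum field theories at one-particle level, Phys.\ Rev.\ D 93 (2016) 065001.
\bibitem[BCF13]{BCF} H.~Bostelmann, D.~Cadamuro and C.~J.~Fewster, Quantum energy inequality for the massive Ising model, arXiv:1304.7682.
\bibitem[BCM23]{BCM} H.~Bostelmann, D.~Cadamuro and J.~Mandrysch, Quantum energy inequalities in integrable models with several particle species and bound states, arXiv:2302.00063.
\bibitem[BF09]{BF} H.~Bostelmann and C.~J.~Fewster, Quantum inequalities from operator product expansions, Commun.\ Math.\ Phys.\ 292 (2009) 761.
\bibitem[CG22]{CG} P.~T.~Chru\'sciel and G.~J.~Galloway, Maximal hypersurfaces in asymptotically anti-de Sitter spacetimes, arXiv:2208.09893.
\bibitem[CGNP18]{CGNP} P.~T.~Chru\'sciel, G.~J.~Galloway, L.~Nguyen and T.-T.~Paetz, On the mass aspect function and positive energy theorems for asymptotically hyperbolic manifolds, arXiv:1801.03442.
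\bibitem[CH03]{CH} P.~T.~Chru\'sciel and M.~Herzlich, The mass of asymptotically hyperbolic Riemannian manifolds, Pacific J.\ Math.\ 212 (2003) 231.
\bibitem[Che73]{Che} P.~R.~Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, J.\ Funct.\ Anal.\ 12 (1973) 401.
\bibitem[CS05]{CS} M.~C.~N.~Cheng and K.~Skenderis, Positivity of energy for asymptotically locally AdS spacetimes, arXiv:hep-th/0506123.
\bibitem[CW26]{CW} P.~T.~Chru\'sciel and R.~Wutte, Positivity of holographic energy, arXiv:2604.08183.
\bibitem[EGJ65]{EGJ} H.~Epstein, V.~Glaser and A.~Jaffe, Nonpositivity of the energy density in quantized field theories, Nuovo Cimento 36 (1965) 1016.
\bibitem[FC22]{FC} M.~B.~Fr\"ob and D.~Cadamuro, A quantum energy inequality in the Sine--Gordon model, arXiv:2212.07377.
\bibitem[Few12]{Few} C.~J.~Fewster, Lectures on quantum energy inequalities, arXiv:1208.5399.
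\bibitem[FFKP24]{FFKP} J.~R.~Fliss, B.~Freivogel, E.-A.~Kontou and D.~Pardo Santos, How negative can null energy be in large $N$ CFTs?, arXiv:2412.10618.
\bibitem[FH05]{FH} C.~J.~Fewster and S.~Hollands, Quantum energy inequalities in two-dimensional conformal field theory, Rev.\ Math.\ Phys.\ 17 (2005) 577.
\bibitem[FHR02]{FHR} L.~H.~Ford, A.~D.~Helfer and T.~A.~Roman, Spatially averaged quantum inequalities do not exist in four-dimensional spacetime, Phys.\ Rev.\ D 66 (2002) 124012.
\bibitem[FHW16]{FHW} S.~Fischetti, A.~Hickling and T.~Wiseman, Bounds on the local energy density of holographic CFTs from bulk geometry, arXiv:1605.00007.
\bibitem[FLP15]{FLP} K.~Farnsworth, M.~A.~Luty and V.~Prilepina, Positive energy conditions in 4D conformal field theory, arXiv:1512.01592.
\bibitem[FO08]{FO} C.~J.~Fewster and L.~W.~Osterbrink, Quantum energy inequalities for the non-minimally coupled scalar field, J.\ Phys.\ A 41 (2008) 025402.
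\bibitem[FR25]{FR} J.~R.~Fliss and A.~Rolph, Curious QNEIs from QNEC: new bounds on null energy in quantum field theory, arXiv:2510.26247.
\bibitem[HM98]{HM} G.~T.~Horowitz and R.~C.~Myers, The AdS/CFT correspondence and a new positive energy conjecture for general relativity, Phys.\ Rev.\ D 59 (1998) 026005.
\bibitem[HSS01]{HSS} S.~de Haro, K.~Skenderis and S.~N.~Solodukhin, Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence, Commun.\ Math.\ Phys.\ 217 (2001) 595.
\bibitem[KW14]{KW} W.~R.~Kelly and A.~C.~Wall, Holographic proof of the averaged null energy condition, Phys.\ Rev.\ D 90 (2014) 106003.
\bibitem[Lev16]{Lev} A.~Levine, A holographic dual of the quantum inequalities, arXiv:1605.05751.
\bibitem[Mal98]{Mal} J.~Maldacena, The large $N$ limit of superconformal field theories and supergravity, Adv.\ Theor.\ Math.\ Phys.\ 2 (1998) 231.
\bibitem[Nes81]{Nes} J.~M.~Nester, A new gravitational energy expression with a simple positivity proof, Phys.\ Lett.\ A 83 (1981) 241.
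\bibitem[Wan01]{Wang} X.~Wang, The mass of asymptotically hyperbolic manifolds, J.\ Differential Geom.\ 57 (2001) 273.
\bibitem[Wit81]{Wit} E.~Witten, A new proof of the positive energy theorem, Commun.\ Math.\ Phys.\ 80 (1981) 381.
\end{thebibliography}

\end{document}
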